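\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hyperfootnotes=false]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rs}{\mathbb{X}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\liew}{\mathfrak{w}}
\newcommand{\liec}{\mathfrak{c}}
\newcommand{\ideal}{\mathfrak{I}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ba}{\mathbf{a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
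\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strict Wildness of ALiAs]{Strict Wildness and Bricks of\\ Automorphic Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an automorphic Lie algebra is strictly wild if and only if its base Lie algebra is not nilpotent, and that every block of its category of finite-dimensional representations is then strictly wild. This follows from a dichotomy for arbitrary complex Lie algebras: either all blocks are strictly wild, or all bricks are multiplicity-free zigzag modules. For a finite-dimensional Lie algebra, the first alternative holds exactly when the radical has two non-zero weights, counted with multiplicity, whose sum is non-zero. For a simple base Lie algebra we use Kac coordinates to find, at every point, the exact order of truncation at which strict wildness begins.
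\end{abstract}

\maketitle

\section{Introduction}
Consider a finite group $\Gamma$ which acts on a punctured compact Riemann surface $\rs$ and on a finite-dimensional complex Lie algebra $\lieg$. The equivariant holomorphic maps $\rs\to\lieg$ that are meromorphic at the punctures form an automorphic Lie algebra $\mfA$. These algebras come from the theory of integrable systems \cite{LM}, and they include the twisted current and loop algebras. They are examples of equivariant map algebras, whose simple finite-dimensional modules were classified by Neher, Savage and Senesi \cite{NSS}. Extensions and blocks were subsequently studied in \cite{NS,AL}.

Duffield, Knibbeler and Lombardo proved that every automorphic Lie algebra is wild \cite[Theorem 4.2]{DKL}. They truncate Taylor series at a point $x_0$ to obtain finite-dimensional quotients $\mfA/\ideal_{x_0,m}$, and then apply Makedonski\u{\i}'s classification of wild finite-dimensional Lie algebras \cite{Mak}. The preprint version of \cite{Mak} states its conclusion in the stronger form of controlled wildness. Neither property says much about bricks, the modules whose only endomorphisms are scalars. For instance, the two-dimensional abelian Lie algebra has both properties, and all its bricks are one-dimensional. Accordingly, \cite[Section 7.1]{DKL} asks what can be said about the bricks of $\mfA$.

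The purpose of this paper is to replace wildness by \emph{strict} wildness, which demands a fully faithful exact embedding of the modules over a free algebra, and to decide exactly when it holds. Our main result on automorphic Lie algebras is Theorem~\ref{thm:alia}. \emph{If $\lieg$ is not nilpotent, then every block of finite-dimensional $\mfA$-modules is strictly wild. If $\lieg$ is nilpotent, then every block is wild, but all bricks are one-dimensional.} In the first case every finite-dimensional associative algebra occurs as an endomorphism algebra in every block.

We deduce this from a classification of all strictly wild complex Lie algebras, which to our knowledge is new even in finite dimension. Call a finite-dimensional Lie algebra \emph{narrow} if the multiset of non-zero weights of a Cartan subalgebra on its radical is $\emptyset$, $\{\alpha\}$ or $\{\alpha,-\alpha\}$. Theorem~\ref{thm:dichotomy} says that \emph{a Lie algebra is strictly wild if and only if it has a finite-dimensional quotient which is not narrow, and that all its blocks are then strictly wild}. For narrow Lie algebras we list all the bricks. This determines what happens for each of the quotients $\mfA/\ideal_{x_0,m}$ as well.

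The usual way to prove such statements is to find a wild subquiver in the quiver of extensions between simple modules, as in \cite{Mak}, in \cite{Sho} for the blocks of a Lie superalgebra, and in \cite{Spe} for the strict wildness of blocks of Hecke algebras. See also \cite{CG} for quivers attached to current algebras. For semisimple $\lieg$, the strict wildness of $\mfA$ itself is within reach of this method and the extension groups of \cite{NS}. The classification is not. Indeed, $\sltwo\otimes\CC[z]/(z^2)$ and $\sltwo\otimes\CC[z]/(z^3)$ have the same simple modules and the same extensions between them, and only the second turns out to be strictly wild. We therefore work with extensions of a large highest weight module by simple modules.

These highest weight modules are constructed in Section~\ref{sec:hw}. In Section~\ref{sec:blocks} they are used to show that all blocks are strictly wild when the Lie algebra is not narrow, and Section~\ref{sec:bricks} classifies the bricks when it is narrow. The two halves are combined and applied to automorphic Lie algebras in Section~\ref{sec:main}. Section~\ref{sec:local} takes $\lieg$ to be simple and reads off from the Kac coordinates at $x_0$ precisely which quotients $\mfA/\ideal_{x_0,m}$ are strictly wild. Some open questions are collected in Section~\ref{sec:directions}.

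\section*{Notation}
The ground field is $\CC$. The letter $\mfL$ stands for a Lie algebra of any dimension, and $L$ for a finite-dimensional one. Modules are finite-dimensional, apart from some induced modules and polynomial rings used inside proofs. The category of finite-dimensional $\mfL$-modules is $\fin\mfL$, and similarly for associative algebras. For a module $M$, the smallest submodule with semisimple quotient is $\rad M$.

We keep the setting of \cite{DKL}. Thus $\Gamma$ is a finite group acting faithfully on a connected compact Riemann surface and on a finite-dimensional Lie algebra $\lieg\neq0$. The surface $\rs$ is the complement of a non-empty finite $\Gamma$-stable set, $\mc{O}_\rs$ is the ring of meromorphic functions on the compact surface without poles in $\rs$, and
\[
\mfA=(\lieg\otimes\mc{O}_\rs)^\Gamma .
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Blocks, Bricks and Strict Wildness}
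Two simple modules $V,V'$ are \emph{linked} if they are equivalent under the equivalence relation generated by $\Ext^1(V,V')\neq0$. A \emph{block} of $\fin\mfL$ is the full subcategory of modules whose composition factors lie in a given linkage class. Every indecomposable module lies in a block, and every block of a quotient of $\mfL$ is contained in a block of $\mfL$. A \emph{brick} is a module whose endomorphism algebra is $\CC$.

\begin{defn}
A full subcategory $\mc{C}\subseteq\fin\mfL$ is \emph{strictly wild} if there is a linear, exact, fully faithful functor $\fin\CC\langle x,y\rangle\to\fin\mfL$ with values in $\mc{C}$. We call $\mfL$ strictly wild if $\fin\mfL$ is.
\end{defn}

Wildness in the sense of \cite{DKL} asks for a linear exact functor from $\fin\CC[x,y]$ which preserves indecomposability and non-isomorphism. It follows from strict wildness by restricting the functor.

\subsection{Local Quotients of Automorphic Lie Algebras}\label{sec:quotients}
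The stabiliser of a point $x_0\in\rs$ is cyclic, say of order $\nu_0$. Put $\zeta=e^{2\pi i/\nu_0}$ and let $\gamma_0$ be the generator which acts on the tangent line at $x_0$ by $\zeta$. Write $\lieg_{\bar k}$ for the $\zeta^k$-eigenspace of $\gamma_0$, and $\ideal_{x_0,m}$ for the ideal of elements of $\mfA$ vanishing to order at least $m$ at $x_0$.

\begin{thm}[\cite{DKL}, Corollary 5.4]\label{thm:DKL}
For every $m\geq1$ there is an isomorphism of Lie algebras
\[
\mfA/\ideal_{x_0,m}\cong\bigoplus_{k=0}^{m-1}\lieg_{\bar k}\otimes z^k\ \subseteq\ \lieg\otimes\CC[z]/(z^m).
\]
\end{thm}

\subsection{The Weights of the Radical}
Let $L=\lies\ltimes\mf{r}$ be a Levi decomposition and put $\lien=[L,\mf{r}]$. We use the following facts from \cite[Chapter I, \S\S5--6]{Bou}. The ideal $\lien$ is nilpotent and annihilates every simple module. The quotient $\bar L=L/\lien=\lies\oplus\mf{z}$ is reductive, with centre $\mf{z}=\mf{r}/\lien$. A module is semisimple if and only if $\lien$ acts by zero and $\mf{z}$ acts diagonalisably. In particular, duals and tensor products of semisimple modules are semisimple.

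Fix a Cartan subalgebra $\mf{t}$ of $\lies$ and set $\bar{\mf{h}}=\mf{t}\oplus\mf{z}$. Once positive roots of $\lies$ have been chosen, $\lambda\in\bar{\mf{h}}^*$ is called \emph{dominant} if it takes non-negative integer values on the simple coroots. The simple $L$-modules are the modules $V(\lambda)$ with dominant highest weight $\lambda$. By the \emph{weights} of an $L$-module we mean the weights of $\bar{\mf{h}}$ on the direct sum of its composition factors. They are also its generalised weights for any nilpotent subalgebra of $L$ that maps onto $\bar{\mf{h}}$, such as a suitable Cartan subalgebra.

\begin{defn}
Let $R(L)$ be the multiset of non-zero weights of the $L$-module $\mf{r}$, or equivalently of $\lien$. We call $L$ \emph{narrow} if $R(L)$ is $\emptyset$, $\{\alpha\}$ or $\{\alpha,-\alpha\}$ for some $\alpha$.
\end{defn}

Thus $L$ fails to be narrow exactly when two members of $R(L)$ have non-zero sum, where two copies of the same weight count as two members. The condition does not depend on $\mf{t}$, by the conjugacy of Cartan subalgebras. A quotient of a narrow Lie algebra is narrow, since its radical is the image of $\mf{r}$.

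We will also need the following standard decomposition.

\begin{lem}\label{lem:decomposition}
We can write $\mf{r}=\liec\oplus\liew$, where $\liec$ is a nilpotent subalgebra commuting with $\lies$, and $\liew\subseteq\lien$ is a module for $\mf{l}=\lies\oplus\liec$ without trivial composition factors. In particular $L=\mf{l}+\lien$.
\end{lem}
\begin{proof}
We have $\mf{r}=\mf{r}^{\lies}\oplus[\lies,\mf{r}]$, where $\mf{r}^{\lies}$ is the centraliser of $\lies$ in $\mf{r}$. Let $\liec$ be a Cartan subalgebra of $\mf{r}^{\lies}$. Let $\liew$ be the sum of $[\lies,\mf{r}]$ and the generalised weight spaces of $\liec$ in $\mf{r}^{\lies}$ with non-zero weight. Then $\liew$ is an $\mf{l}$-stable complement to $\liec$ with no trivial composition factor. Its image in the trivial module $\mf{r}/\lien$ is therefore zero.
\end{proof}

We fix such a decomposition and put $\mf{h}=\mf{t}\oplus\liec$. This is a nilpotent subalgebra which maps onto $\bar{\mf{h}}$.

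\section{Blocks and Highest Weight Modules}\label{sec:hw}
We first show that every block of $\fin L$ contains simple modules of sufficiently dominant highest weight. We then build a large brick on top of each such module.

\subsection{Linkage}
In this subsection the positive roots of $\lies$ are chosen arbitrarily.

\begin{lem}\label{lem:ext}
If $\lambda\neq\mu$ and $\Ext^1(V(\lambda),V(\mu))\neq0$, then $\mu-\lambda\in R(L)$.
\end{lem}
\begin{proof}
Let $0\to V(\mu)\to M\to V(\lambda)\to0$ be non-split. If $\lien M=0$, then the $\lies$-isotypic components and the generalised $\mf{z}$-eigenspaces of $M$ are submodules, and one of these two decompositions splits the sequence. So $\lien M\neq0$, and the action induces a non-zero homomorphism $\lien\otimes V(\lambda)\to V(\mu)$. Hence $V(\mu)$ is a summand of $W\otimes V(\lambda)$ for some composition factor $W$ of $\lien$. Every highest weight of this tensor product is the sum of $\lambda$ and a weight of $W$.
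\end{proof}

\begin{lem}\label{lem:deep}
Let $\mc{B}$ be a block of $\fin L$ and let $\Omega$ be a finite subset of the group generated by $R(L)$. Then there is a simple module $V(\lambda)$ in $\mc{B}$ such that $\lambda+\omega$ is dominant for all $\omega\in\Omega$.
\end{lem}
\begin{proof}
Let $W=\lien/K$ be a simple quotient of the $L$-module $\lien$, and let $V$ be simple. We claim that each simple summand $T$ of $W\otimes V$ is linked to $V$. This is clear if $W$ is trivial. Otherwise $W$ is a non-trivial simple $\mf{l}$-module, whereas $\mf{l}\cap\lien\subseteq\liec$ has only trivial composition factors. So $\mf{l}\cap\lien\subseteq K$, and $L/K\cong\bar L\ltimes W$ with $W$ abelian. Let $W$ act on $V\oplus T$ by a projection $W\otimes V\to T$ on $V$ and by zero on $T$. This is a non-split extension, which proves the claim. It follows that tensoring with $W_0=\lien/\rad\lien$ preserves $\mc{B}$.

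Write $\lies=\lies'\oplus\lies''$, where the ideal $\lies''$ is the kernel of the action on $W_0$. The subspace $\lies''\cdot(\lien/[\lien,\lien])$ is a direct summand of the $\bar L$-module $\lien/[\lien,\lien]$. A simple quotient of it would be a quotient of $W_0$ on which $\lies''$ acts non-trivially, so this summand is zero. Thus the centraliser of $\lies''$ in $\lien$ maps onto $\lien/[\lien,\lien]$, and by nilpotency it equals $\lien$. The elements of $\Omega$ therefore vanish on the coroots of $\lies''$, and they are integral on all coroots. If $\lies'=0$ we are done.

Otherwise, as $\lies'$-modules, $\lies'\subseteq W_0\otimes W_0^*$ and $W_0^*\cong\bigwedge^{\dim W_0-1}W_0$. The exterior product of the positive root vectors of $\lies'$ is a highest weight vector whose weight takes the value $2$ on every simple coroot of $\lies'$. Hence some tensor power of $W_0$ has a summand $V(\theta)$ with $\theta$ equal to $2$ on these coroots. If $V(\mu)$ lies in $\mc{B}$, then so does $V(\mu+j\theta)$ for all $j\geq0$. Take $\lambda=\mu+j\theta$ with $j$ large.
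\end{proof}

\subsection{Truncated Highest Weight Modules}\label{sec:truncated}
Define ideals of $L$ by $\lien_1=\lien$ and $\lien_{i+1}=\rad\lien_i$, where radicals are taken as $L$-modules.

\begin{lem}\label{lem:filtration}
We have $[\lien_i,\lien_j]\subseteq\lien_{i+j}$ for all $i,j\geq1$.
\end{lem}
\begin{proof}
For $i=1$ this holds because $\lien$ annihilates $\lien_j/\lien_{j+1}$. If it holds for some $i$ and all $j$, the bracket gives a homomorphism of $L$-modules
\[
\lien_i\longrightarrow\Hom_{\CC}(\lien_j/\lien_{j+1},\,\lien_{i+j}/\lien_{i+j+1}).
\]
The target is semisimple, so the kernel contains $\lien_{i+1}$.
\end{proof}

Call an $\mathbb{R}$-linear function $\phi\colon\bar{\mf{h}}^*\to\mathbb{R}$ \emph{generic} if it is non-zero on every non-zero weight of the adjoint module $L$. Fix a generic $\phi$ and use it to define the positive roots of $\lies$. Sorting the generalised weight spaces of $\mf{h}$ by the sign of $\phi$ gives
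\[
L=\lies^-\oplus\lien^-\oplus\mf{p},\qquad \lien=\lien^-\oplus(\lien\cap\mf{p}).
\]
Here $\lies^-\subseteq\lies$ and $\lien^-\subseteq\lien$ collect the weights with $\phi<0$, and the subalgebra $\mf{p}$ collects those with $\phi\geq0$. The image of $\mf{p}$ in $\bar L$ is the positive Borel subalgebra. So each $\lambda\in\bar{\mf{h}}^*$ defines a one-dimensional $\mf{p}$-module $\CC_\lambda$ on which $\lien\cap\mf{p}$ acts by zero.

Choose a basis $y_1,y_2,\ldots$ of $\lien$ consisting of generalised weight vectors, such that every $\lien_j$ is spanned by a subset of the basis and $y_1,\ldots,y_p$ span $\lien^-$. Let $\beta_i$ be the weight of $y_i$, and let the \emph{degree} $d_i\geq1$ be the largest $j$ with $y_i\in\lien_j$. Since the quotients $\lien_j/\lien_{j+1}$ are semisimple,
\begin{equation}\label{eq:diagonal}
[x,y_i]\in\beta_i(x)y_i+\lien_{d_i+1}\qquad\text{for all }x\in\mf{h}.
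\end{equation}
For $\ba=(a_1,\ldots,a_p)\in\ZZ_{\geq0}^p$ put
\[
y^{\ba}=y_1^{a_1}\cdots y_p^{a_p},\qquad \beta(\ba)=\sum_i a_i\beta_i,\qquad d(\ba)=\sum_i a_id_i .
\]
Note that $\phi(\beta(\ba))<0$ whenever $\ba\neq0$. The next construction is modelled on the local Weyl modules of Chari and Pressley \cite{CP}.

\begin{prop}\label{prop:weyl}
Let $k\geq1$, and suppose that $\lambda+\beta(\ba)$ is dominant whenever $d(\ba)\leq k$. Then there is a module $P\in\fin L$ with submodules $P=P_0\supseteq P_1\supseteq\dots\supseteq P_{k+1}=0$ such that
\[
P_j/P_{j+1}\cong\bigoplus_{d(\ba)=j}V(\lambda+\beta(\ba))\qquad(0\leq j\leq k).
\]
Every non-zero quotient of $P$ is a brick, and every simple quotient of $P$ is isomorphic to $V(\lambda)$.
\end{prop}
\begin{proof}
Let $M=U(L)\otimes_{U(\mf{p})}\CC_\lambda$, with generator $v=1\otimes1$. By the Poincar\'e--Birkhoff--Witt theorem, $M$ is a free $U(\lies^-)$-module on the vectors $y^{\ba}v$. Applying $\phi$ to weights shows that $v$ spans the generalised weight space of weight $\lambda$. The same then holds in every non-zero quotient of $M$. Such a quotient is generated by the image of $v$, so its endomorphisms are scalars. If it is simple and finite-dimensional, it is $V(\lambda)$. It remains to find a quotient of $M$ with the stated filtration.

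Put $J_0=U(\lien)$, and for $j\geq1$ let $J_j\subseteq U(\lien)$ be the sum of the products $\lien_{i_1}\cdots\lien_{i_r}$ with $i_1+\dots+i_r\geq j$. These are ideals of $U(\lien)$ which are stable under $\ad L$. By Lemma~\ref{lem:filtration}, reordering a product of the $y_i$ never lowers its total degree. Hence $J_j$ is spanned by the ordered monomials of total degree at least $j$. As $y_iv=0$ for $i>p$, the vectors $y^{\ba}v$ with $d(\ba)\geq j$ form a basis of $J_jv$. The subspaces
\[
M_j=J_jM=J_jU(\lies^-)U(\lien)v=U(\lies^-)J_jv
\]
are $L$-submodules, and $\lien M_j\subseteq M_{j+1}$.

The image $E_j$ of $J_jv$ in $M_j/M_{j+1}$ is stable under $\mf{p}$, and multiplication $U(\lies^-)\otimes E_j\to M_j/M_{j+1}$ is bijective. So the $\bar L$-module $M_j/M_{j+1}$ is induced from the module $E_j$ over the Borel subalgebra. By \eqref{eq:diagonal}, the images of the $y^{\ba}v$ with $d(\ba)=j$ form a basis of $E_j$ consisting of eigenvectors for $\bar{\mf{h}}$, of weights $\lambda+\beta(\ba)$. Thus $M_j/M_{j+1}$ is the direct sum of its $\mf{z}$-eigenspaces, and these are filtered by Verma modules $\Delta(\lambda+\beta(\ba))$. A Verma module with dominant highest weight is projective in the category $\mc{O}$ of $\lies$ \cite[Proposition 3.8]{Hum}. Therefore
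\[
M_j/M_{j+1}\cong\bigoplus_{d(\ba)=j}\Delta(\lambda+\beta(\ba))\qquad(0\leq j\leq k)
\]
as $\bar L$-modules. Since $\mf{t}$ acts diagonalisably on $M$, the $\lies$-module $Q=M/M_{k+1}$ also lies in $\mc{O}$, and by projectivity its filtration splits over $\lies$.

Fix a splitting, and let $K\subseteq Q$ be the sum of the maximal submodules of the Verma summands. Then $Q/K$ is finite-dimensional. The top of a dominant Verma module is its only finite-dimensional composition factor, because central characters separate the finite-dimensional simple $\lies$-modules. So $K$ has no non-zero finite-dimensional quotient over $\lies$. Consequently the $\lies$-homomorphism
\[
K\longrightarrow\Hom_{\CC}(L,Q/K),\qquad u\longmapsto(x\mapsto xu+K)
\]
is zero, which means that $K$ is an $L$-submodule. Take $P=Q/K$ and let $P_j$ be the image of $M_j$. Then $P_j/P_{j+1}$ is obtained from $M_j/M_{j+1}$ by replacing each Verma summand by its simple top.
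\end{proof}

\section{Strictly Wild Blocks}\label{sec:blocks}
In this section we treat the Lie algebras which are not narrow. Our criterion for strict wildness is a form of Ringel's technique of building subcategories from orthogonal bricks \cite{Rin}. We include its proof.

\begin{lem}\label{lem:criterion}
Let $N$ be a semisimple submodule of $P\in\fin L$. Suppose that $B=P/N$ is a brick and that $\Hom_L(N,B)=0=\Hom_L(P,N)$. Suppose also that $N$ contains either three copies of one simple module or five pairwise non-isomorphic simple modules. Then $P$ is a brick and its block is strictly wild.
\end{lem}
\begin{proof}
An endomorphism of $P$ preserves $N$ and induces a scalar on $B$. It differs from that scalar by a map $P\to N$, which is zero. So $P$ is a brick.

Write $N=\bigoplus_iT_i\otimes D_i$, with pairwise non-isomorphic simple modules $T_i$ and non-zero vector spaces $D_i$. Let $\mc{Q}$ be the category of tuples $\mathbf{U}=(U,U_i,\psi_i)$ of finite-dimensional spaces and linear maps $\psi_i\colon D_i\otimes U\to U_i$. These are the representations of a quiver with one source and $\dim D_i$ arrows to the $i$-th sink. Define $\mc{F}(\mathbf{U})$ to be the pushout of
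\[
P\otimes U\longleftarrow N\otimes U\xrightarrow{\ \bigoplus 1\otimes\psi_i\ }\bigoplus_iT_i\otimes U_i ,
\]
and let $\iota\colon P\otimes U\to\mc{F}(\mathbf{U})$ be the canonical map. There is a natural exact sequence
\[
0\longrightarrow\bigoplus_iT_i\otimes U_i\longrightarrow\mc{F}(\mathbf{U})\longrightarrow B\otimes U\longrightarrow0 .
\]
It shows that the functor $\mc{F}$ is exact and faithful, with values in the block of $P$.

Let $\theta\colon\mc{F}(\mathbf{U})\to\mc{F}(\mathbf{U}')$ be a homomorphism. As $\Hom_L(N,B)=0$, it induces maps on the outer terms of the sequence. As the $T_i$ are distinct simple modules and $B$ is a brick, these maps have the form $\bigoplus1\otimes g_i$ and $1\otimes g$. The difference $\theta\iota-\iota'(1\otimes g)$ sends $P\otimes U$ into $\bigoplus T_i\otimes U_i'$, so it vanishes because $\Hom_L(P,N)=0$. Restricting it to $N\otimes U$ gives $g_i\psi_i=\psi_i'(1\otimes g)$. Thus $(g,g_i)$ is a morphism in $\mc{Q}$, and its image under $\mc{F}$ is $\theta$. So $\mc{F}$ is full.

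It remains to embed $\fin\CC\langle x,y\rangle$ in $\mc{Q}$. Let $V$ be a space with two operators $X,Y$. If there are three parallel arrows, put $V$ at both ends and let the arrows act by $1,X,Y$. If there are five sinks, put $V\oplus V$ at the source and $V$ at these sinks, and let one arrow to each of them send $(u,u')$ to
\[
u,\qquad u',\qquad u+u',\qquad u+Xu',\qquad u+Yu'
\]
respectively. All other spaces and arrows are zero. In the first case the identity arrow, and in the second case the first three arrows, force a morphism to be given by a single linear map on $V$. The last two arrows then say that this map intertwines $X$ and $Y$. Both functors are therefore exact and fully faithful.
\end{proof}

\begin{prop}\label{prop:halfspace}
If $\dim\lien^-\geq2$ for some generic $\phi$, then every block of $\fin L$ is strictly wild.
\end{prop}
\begin{proof}
Let $\mc{B}$ be a block. For any $k\geq1$, Lemma~\ref{lem:deep} provides $V(\lambda)\in\mc{B}$ to which Proposition~\ref{prop:weyl} applies. The resulting module $P$ is indecomposable, so it lies in $\mc{B}$. We choose $k$ according to two cases.

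Suppose first that $\beta_i/d_i$ has the same value $\beta$ for all $i\leq p$. Then $\beta\neq0$ and $\beta(\ba)=d(\ba)\beta$ for all $\ba$. Take $k=2d_1d_2$ and $N=P_k$. The monomials
\[
y_1^{2d_2},\qquad y_1^{d_2}y_2^{d_1},\qquad y_2^{2d_1}
\]
have degree $k$, so $N$ is a sum of at least three copies of $V(\lambda+k\beta)$. This simple module is not a composition factor of the brick $P/N$, and it is not a quotient of $P$. Hence Lemma~\ref{lem:criterion} applies.

Otherwise we may number the basis so that $\eta=d_2\beta_1-d_1\beta_2\neq0$. As $R(L)$ is finite, there is an integer $u\geq1$ such that no non-zero integer multiple of $u\eta$ belongs to $R(L)$. Take $k=4ud_1d_2$ and put
\[
\ba_i=\bigl(iud_2,\,(4-i)ud_1,\,0,\ldots,0\bigr),\qquad T_i=V(\lambda+\beta(\ba_i))\qquad(0\leq i\leq4).
\]
Since $d(\ba_i)=k$, each $T_i$ embeds in $P$, and none is isomorphic to $V(\lambda)$. Since $\beta(\ba_i)-\beta(\ba_j)=(i-j)u\eta$, the $T_i$ are pairwise non-isomorphic, and Lemma~\ref{lem:ext} gives $\Ext^1(T_i,T_j)=0$ for $i\neq j$.

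Let $Y$ be the largest submodule of $P$ whose composition factors are all among the $T_i$. By the vanishing of these extension groups, $Y=\bigoplus_iY_i$, where all composition factors of $Y_i$ are isomorphic to $T_i$. Each $Y_i$ is non-zero. So the semisimple submodule $N=Y/\rad Y$ of $P'=P/\rad Y$ contains all five $T_i$. The quotient $B=P'/N=P/Y$ is non-zero, as $V(\lambda)$ is one of its composition factors, and hence it is a brick. The maximality of $Y$ gives $\Hom_L(N,B)=0$. Finally $\Hom_L(P',N)=0$, because no $T_i$ is a quotient of $P$. Hence Lemma~\ref{lem:criterion} applies to $N\subseteq P'$.
\end{proof}

One configuration of weights is not covered by the proposition, and we handle it directly.

\begin{thm}\label{thm:notnarrow}
If $L$ is not narrow, then every block of $\fin L$ is strictly wild.
\end{thm}
\begin{proof}
We may assume that $\dim\lien^-\leq1$ for every generic $\phi$. Comparing $\phi$ with $-\phi$ shows that $R(L)$ has at most two members. So $R(L)=\{\alpha,\beta\}$ with $\alpha+\beta\neq0$. Generic functions are dense, and none of them is negative on both weights. It follows that
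\[
\beta=-\kappa\alpha\qquad\text{for a real number }\kappa>0,\ \kappa\neq1 .
\]
Elements of $\mf{t}$ act on $\mf{r}$ with trace zero, so $(1-\kappa)\alpha$ vanishes on $\mf{t}$. Hence $\mf{t}$, and therefore $\lies$, acts trivially on $\mf{r}$. Thus $\liew$ has a basis $w_1,w_2$ of eigenvectors for $\mf{h}$, of weights $\alpha,\beta$. These vectors commute, because $\alpha+\beta$ is not a weight of $\mf{r}$. So $L=\mf{l}\ltimes\liew$ acts on the polynomial ring $\CC[w_1,w_2]$, with $\mf{l}$ acting by derivations and $\liew$ by multiplication.

Let $V(\lambda)$ be any simple module, let $\mf{m}=(w_1,w_2)$, and put
\[
P=V(\lambda)\otimes\mf{m}^2/\mf{m}^5,\qquad N=V(\lambda)\otimes\mf{m}^4/\mf{m}^5 .
\]
The monomials $w_1^iw_2^j$ with $2\leq i+j\leq4$ have distinct weights. Indeed, if two different ones had the same weight, then $i-i'=\kappa(j-j')$. The integers $i-i'$ and $j-j'$ would be non-zero and of the same sign, with sum of absolute value at most $2$. This forces $\kappa=1$.

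So $P$ is a direct sum of pairwise non-isomorphic simple $\mf{l}$-modules $V(\lambda)\otimes w_1^iw_2^j$, and the semisimple $L$-module $N$ consists of five of them. It follows that $\Hom_L(N,P/N)=0$. Also $\Hom_L(P,N)=0$, as $P$ is generated in degree $2$. An endomorphism of $P/N$ is a scalar on each of its seven summands. These scalars agree, because multiplication by $w_1$ and $w_2$ connects the monomials of degrees $2$ and $3$. By Lemma~\ref{lem:criterion}, the block of $P$ is strictly wild.

This is the block of $V(\lambda)$. For every dominant $\mu$, the non-split extension $V(\mu)\otimes\CC[w_1,w_2]/(w_1^2,w_2)$ links $V(\mu)$ to $V(\mu+\alpha)$, and in the same way $V(\mu)$ is linked to $V(\mu+\beta)$.
\end{proof}

\section{The Bricks of Narrow Lie Algebras}\label{sec:bricks}
Throughout this section $L$ is narrow, and positive roots of $\lies$ are fixed. Quiver descriptions of two of the basic examples are known: see \cite{Sav} for weight modules over the Euclidean algebra $\mf{e}(2)$, and \cite[Section 7.2]{HK} for $\sltwo\ltimes\CC^2$. Our use of Casimir elements follows the treatment of the Lorentz group by Gelfand and Ponomarev \cite{GP68}.

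\begin{lem}\label{lem:types}
The $\mf{l}$-module $\liew$ is zero or has one of the following types.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item It is one-dimensional of weight $\alpha$, and $\lies$ acts trivially.
\item It is a sum of two lines of weights $\alpha$ and $-\alpha$, and $\lies$ acts trivially.
\item It is the two-dimensional simple module of an ideal $\sltwo\subseteq\lies$.
\item It is the three-dimensional simple module of an ideal $\sltwo\subseteq\lies$.
\end{enumerate}
In the last two types, $\liec$ and the other simple ideals of $\lies$ act trivially. In all cases $\liec_0=\liec\cap\lien$ is an ideal of $L$, and $L/\liec_0\cong\bar L\ltimes\liew$ with $\liew$ abelian.
\end{lem}
\begin{proof}
The non-zero weights of $\mf{h}$ on $\liew$ form $R(L)$. Each composition factor of $\liew$ is a simple $\lies$-module twisted by a character of $\liec$. Being non-trivial, it has a non-zero weight. If $\lies$ acts trivially and $\liew\neq0$, this leaves types (I) and (II). Otherwise some composition factor has at least two weights that are non-zero on $\mf{t}$. These must be $\pm\alpha$, and the factor is all of $\liew$. The character of $\liec$ is the restriction of both $\alpha$ and $-\alpha$, so it is zero. The weights span a line, so $\lies$ acts through a quotient of rank one. This leaves types (III) and (IV).

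In each case $\liec$ acts diagonalisably on $\liew$. As $\liec_0\subseteq\lien$ acts nilpotently, it commutes with $\liew$, and so it is an ideal of $L$. The $\mf{l}$-module $[\liew,\liew]$ is a quotient of $\bigwedge^2\liew$. In types (I)--(III) it is therefore trivial, and lies in $\liec_0$. In type (IV) it is $0$ or $\liew$, and the nilpotency of $\lien$ excludes the latter.
\end{proof}

In types (III) and (IV) we let $\alpha$ be the highest weight of $\liew$. Given a dominant $\lambda$, write $V_i=V(\lambda+i\alpha)$ for $i\geq0$. Up to scalars there is exactly one non-zero $\bar L$-homomorphism $\liew\otimes V_{i-1}\to V_i$. In types (II)--(IV) the same is true of $\liew\otimes V_i\to V_{i-1}$.

\begin{defn}
Let $\lambda$ be dominant and let $\varepsilon\in\{+,-\}^q$ with $q\geq0$. If $\liew=0$ we require $q=0$, and in type (I) we require all signs to be $+$. The \emph{zigzag module} $Z(\lambda,\varepsilon)$ is the $\bar L$-module $V_0\oplus\dots\oplus V_q$, with $\liew$ acting by the sum over $1\leq i\leq q$ of non-zero homomorphisms
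\[
\liew\otimes V_{i-1}\to V_i\ \text{ if }\varepsilon_i=+,\qquad\qquad \liew\otimes V_i\to V_{i-1}\ \text{ if }\varepsilon_i=- .
\]
\end{defn}

A product of two elements of $\liew$ maps $V_i$ into $V_{i-2}\oplus V_{i+2}$, and neither summand occurs in $\bigwedge^2\liew\otimes V_i$. So the elements of $\liew$ commute, and $Z(\lambda,\varepsilon)$ is a module over $L/\liec_0$. Rescaling the $V_i$ shows that its isomorphism class does not depend on the chosen homomorphisms.

\begin{thm}\label{thm:bricks}
If $L$ is narrow, then the zigzag modules form a complete list of pairwise non-isomorphic bricks in $\fin L$. In particular, no brick has a repeated composition factor.
\end{thm}
\begin{proof}
An endomorphism of $Z(\lambda,\varepsilon)$ is a scalar on each $V_i$, and adjacent scalars agree. So zigzag modules are bricks. An isomorphism between two of them respects the summands $V_i$, and so it preserves $\lambda$ and $\varepsilon$.

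Now let $B$ be a brick, with generalised weight spaces $B^\chi$ for $\liec$. For $x\in\liec$, let $\xi(x)$ be the operator acting on $B^\chi$ as $x-\chi(x)$. Then $\xi$ is a representation of $\liec$ by nilpotent operators, and these commute with $\lies$. They also commute with $\liew$. Indeed, $\liew$ is spanned by eigenvectors $w$ for $\liec$, and if $w$ has weight $\psi$ and $u\in B^\chi$, then
\[
\xi(x)wu=\bigl(x-\chi(x)-\psi(x)\bigr)wu=w\,\xi(x)u .
\]
If the nilpotent Lie algebra $\xi(\liec)$ were non-zero, a non-zero element of its centre would be a nilpotent endomorphism of $B$. So $\xi=0$, and $\liec$ acts diagonalisably. Since $\liec_0\subseteq\lien$ acts nilpotently, it acts by zero. Thus $B$ is a module over $\bar L\ltimes\liew$ which is semisimple over $\bar L$. This completes the proof if $\liew=0$.

Let $B_\mu$ be the space of $\bar L$-highest weight vectors of weight $\mu$ in $B$. The action $\liew\otimes B\to B$ is determined by its values on highest weight vectors. It is therefore encoded by linear maps
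\[
a\colon B_\mu\to B_{\mu+\alpha},\qquad b\colon B_\mu\to B_{\mu-\alpha},\qquad c\colon B_\mu\to B_\mu ,
\]
one for each simple summand of $\liew\otimes V(\mu)$, where a map is zero if the summand is absent. We claim that
\begin{equation}\label{eq:relations}
ab=ba=0,\qquad c=0 .
\end{equation}
We use the following observation. A central element of $U(\bar L\ltimes\liew)$ which lies in the ideal generated by $\liew$ acts on $B$ by a scalar and kills a simple submodule, so it annihilates $B$.

In type (I) we have $b=c=0$. In type (II) we have $c=0$, while $a$ and $b$ are the actions of basis vectors $w_\pm$ of weights $\pm\alpha$. The product $w_+w_-$ is central, which gives \eqref{eq:relations}.

For the other types, let $e,h,f$ be the standard basis of $\sltwo$, let $v\in B_\mu$, and put $n=\mu(h)$. In type (III), take a highest weight vector $w_+\in\liew$ and let $w_-=[f,w_+]$. Here $c=0$, and we may take
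\[
av=w_+v,\qquad bv=\bigl(fw_+-(n+1)w_-\bigr)v .
\]
This is because the tensor $f(w_+\otimes v)-(n+1)w_-\otimes v$ is killed by $e$, and is non-zero if $v\neq0$ and $n\geq1$. The element $C=fw_+^2-hw_+w_--ew_-^2$ is central, and
\[
abv=bav=\bigl(fw_+^2-(n+2)w_+w_-\bigr)v=Cv=0 .
\]

In type (IV), let $E,H,F\in\liew$ correspond to $e,h,f$ under an isomorphism with the adjoint module. We may take
\begin{align*}
av&=Ev,\\
cv&=\bigl(2fE+(n+2)H\bigr)v,\\
bv&=\bigl(f^2E+(n+1)fH-n(n+1)F\bigr)v .
\end{align*}
Again the corresponding tensors are killed by $e$. They contain the terms $E\otimes v$, $2E\otimes fv$ and $E\otimes f^2v$, so they are non-zero whenever $v\neq0$ and the relevant summand exists. The elements
\[
C_1=hH+2eF+2fE,\qquad C_2=H^2+4EF
\]
are central, and $cv=C_1v=0$. Put $G=f^2E^2+(n+3)fEH$. The rules $Ef=fE+H$ and $Hf=fH-2F$ give
\begin{align*}
abv&=\bigl(G+(n+1)H^2-(n^2+n+2)EF\bigr)v,\\
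bav&=\bigl(G-(n+2)(n+3)EF\bigr)v,\\
c^2v&=\bigl(4G+(n+2)^2H^2-4(n+2)EF\bigr)v .
\end{align*}
Hence $4abv=c^2v-n^2C_2v=0$ and $4bav=c^2v-(n+2)^2C_2v=0$. This proves \eqref{eq:relations}.

A decomposition of the graded space $\bigoplus_\mu B_\mu$ which is stable under $a$ and $b$ yields a decomposition of $B$. So the $B_\mu$ form an indecomposable representation of a finite quiver
\[
\bullet\ \underset{b}{\overset{a}{\rightleftarrows}}\ \bullet\ \underset{b}{\overset{a}{\rightleftarrows}}\ \cdots\ \underset{b}{\overset{a}{\rightleftarrows}}\ \bullet
\]
with relations $ab=ba=0$. These relations define a string algebra, and every indecomposable module over a string algebra is a string module or a band module \cite[Section 3]{BR}. The letters $a,b^{-1}$ move to the right and the letters $b,a^{-1}$ move to the left. A walk that changes direction either is not reduced, or contains a relation or the inverse of one. So all strings are monotone and there are no bands. Consequently the non-zero $B_\mu$ are one-dimensional and occupy an interval, and on each edge of this interval exactly one of $a,b$ is non-zero. That is, $B$ is a zigzag module.
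\end{proof}

\section{The Strict Wildness of Automorphic Lie Algebras}\label{sec:main}
Theorems~\ref{thm:notnarrow} and~\ref{thm:bricks} combine into a dichotomy with no restriction on the dimension.

\begin{thm}\label{thm:dichotomy}
For a complex Lie algebra $\mfL$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some finite-dimensional quotient of $\mfL$ is not narrow.
\item Every block of $\fin\mfL$ is strictly wild.
\item $\mfL$ is strictly wild.
\item Some brick in $\fin\mfL$ has a repeated composition factor.
\end{enumerate}
If they fail, the bricks of $\mfL$ are the zigzag modules of its finite-dimensional quotients. In particular, a finite-dimensional Lie algebra is strictly wild if and only if it is not narrow.
\end{thm}
\begin{proof}
Assume (a), say for the quotient $\mfL/I$. Let $V$ be a simple module and let $I'\subseteq\mfL$ be its annihilator. The finite-dimensional Lie algebra $L=\mfL/(I\cap I')$ maps onto $\mfL/I$, so it is not narrow. By Theorem~\ref{thm:notnarrow} the block of $V$ in $\fin L$ is strictly wild, and it is contained in the block of $V$ in $\fin\mfL$. This gives (b), and (b) clearly implies (c).

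Consider the $\CC\langle x,y\rangle$-module with basis $u_1,u_2,u_3$, where $x$ is the coordinate projection onto $\CC u_1$ and $y$ acts by $u_1\mapsto u_2\mapsto u_3\mapsto0$. It is generated by the one-dimensional image of $x$, so it is a brick. Two of its composition factors are isomorphic. Its image under an exact fully faithful functor is a brick with a repeated composition factor, so (c) implies (d).

Finally, every module in $\fin\mfL$ factors through a finite-dimensional quotient of $\mfL$. If (a) fails, then Theorem~\ref{thm:bricks} describes all bricks, and (d) fails.
\end{proof}

\begin{exam}
For $\mu\neq0$, let $L_\mu$ have basis $h,w_1,w_2$ with $[h,w_1]=w_1$, $[h,w_2]=\mu w_2$ and $[w_1,w_2]=0$. These Lie algebras are all wild (see \cite{Mak,Pike}). They are strictly wild with the single exception of the Euclidean algebra $L_{-1}$. Similarly, if $W$ is a simple $\sltwo$-module, then $\sltwo\ltimes W$ is strictly wild if and only if $\dim W\geq4$.
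\end{exam}

\begin{thm}\label{thm:alia}
Let $\mfA=(\lieg\otimes\mc{O}_\rs)^\Gamma$ be an automorphic Lie algebra.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lieg$ is not nilpotent, then every block of $\fin\mfA$ is strictly wild. The same holds for $\mfA/\ideal_{x_0,3}$ whenever $x_0$ has trivial stabiliser.
\item If $\lieg$ is nilpotent, then every block of $\fin\mfA$ is wild, no block is strictly wild, and every brick is one-dimensional.
\end{enumerate}
\end{thm}
\begin{proof}
All but finitely many points of $\rs$ have trivial stabiliser. At such a point, Theorem~\ref{thm:DKL} identifies $L=\mfA/\ideal_{x_0,3}$ with $\lieg\otimes\CC[z]/(z^3)$.

(a) The radical of $L$ contains the ideal $\lieg\otimes(z)/(z^3)$, which is an extension of the $L$-module $\lieg$ by itself. Since $\lieg$ is not nilpotent, this module has a non-trivial composition factor, and hence a non-zero weight. That weight occurs at least twice in $R(L)$. So $L$ is not narrow, and Theorem~\ref{thm:dichotomy} applies to both $\mfA$ and $L$.

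(b) Every finite-dimensional quotient of $\mfA$ is nilpotent, so it is narrow with $\lies=\liew=0$. By Theorem~\ref{thm:dichotomy}, $\mfA$ is not strictly wild and its bricks are one-dimensional. On the other hand, $L$ has a two-dimensional abelian quotient. So the block of the trivial module contains the category of pairs of commuting nilpotent operators, which is wild \cite{GP69,Dro}. Any other block is obtained from this one by tensoring with a one-dimensional module.
\end{proof}

\begin{cor}\label{cor:end}
Suppose that $\lieg$ is not nilpotent, and let $\mc{B}$ be a block of $\fin\mfA$. For every finite-dimensional associative algebra $\Lambda$ there is an exact fully faithful functor $\fin\Lambda\to\mc{B}$, and $\Lambda$ is the endomorphism algebra of a module in $\mc{B}$.
\end{cor}
\begin{proof}
There is an exact fully faithful functor $\fin\Lambda\to\fin\CC\langle x,y\rangle$ \cite{Bre}, which we compose with the functor given by Theorem~\ref{thm:alia}. For the second claim, apply the first to the regular module of $\Lambda^{\mathrm{op}}$.
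\end{proof}

This answers the question about bricks in \cite[Section 7.1]{DKL}. Either they are the characters of $\mfA$, or the bricks of any one block already include those of every finite-dimensional algebra.

\begin{rem}
Theorem~\ref{thm:alia} has an analogue for equivariant map algebras. Let $\Gamma$ act on a finitely generated commutative algebra $A$, and let $\mf{m}$ be a maximal ideal with trivial stabiliser and $\dim\mf{m}/\mf{m}^3\geq2$. By the Chinese remainder theorem and averaging, $(\lieg\otimes A)^\Gamma$ maps onto $\lieg\otimes A/\mf{m}^3$. The same proof then applies with this quotient as $L$.
\end{rem}

\section{The Local Threshold for Strict Wildness}\label{sec:local}
From now on $\lieg$ is simple of type $X_N$, and $x_0\in\rs$ is arbitrary. The quotients $\mfA/\ideal_{x_0,m}$ were described by affine root systems in \cite[Section 6]{DKL}. We use the same language to find the first one that is strictly wild.

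The automorphism $\gamma_0$ of Section~\ref{sec:quotients} has order $\nu_0$ on $\lieg$. By \cite[Theorems 8.5 and 8.6]{Kac}, it determines an affine Dynkin diagram $X_N^{(r)}$ whose nodes are labelled by relatively prime non-negative integers $s_0,\ldots,s_\ell$, the Kac coordinates, with the following property. The graded Lie algebra $\bigoplus_{k\in\ZZ}\lieg_{\bar k}\otimes z^k$ is isomorphic to the derived affine Kac--Moody algebra of type $X_N^{(r)}$ modulo its centre, graded by giving the simple root $\alpha_i$ degree $s_i$. Moreover $\nu_0=r\deg\delta$, where $\delta$ is the smallest positive imaginary root.

We use some standard facts from \cite{Kac}. The subalgebra $\lieg_{\bar0}$ is reductive, and the images of the simple coroots span a Cartan subalgebra $\mf{h}_0$ of it. An element of the root lattice vanishes on $\mf{h}_0$ if and only if it lies in $\ZZ\delta$. The roots outside $\ZZ\delta$ are the real roots, and they have multiplicity one. Every root has connected support, and the support of $\delta$ is the whole diagram. The diagrams with two nodes are $A_1^{(1)}$, where $\delta=\alpha_0+\alpha_1$, and $A_2^{(2)}$, where we number the nodes so that $\delta=2\alpha_0+\alpha_1$.

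Let $\sigma_1\leq\sigma_2\leq\cdots$ be the non-zero Kac coordinates, listed with multiplicity. Define $\tau$ by the first applicable line of
\[
\tau=\begin{cases}
\nu_0+\sigma_1&\text{in type }A_1^{(1)},\\
3&\text{in type }A_2^{(2)}\text{ with }(s_0,s_1)=(1,0),\\
\sigma_1&\text{if a node labelled }\sigma_1\text{ is adjacent to a node labelled }0,\\
\sigma_2&\text{otherwise.}
\end{cases}
\]
In the last line $\sigma_2$ exists, because the diagram is connected and has at least two nodes.

\begin{thm}[Local threshold theorem]\label{thm:threshold}
If $m>\tau$, then every block of $\fin(\mfA/\ideal_{x_0,m})$ is strictly wild. If $1\leq m\leq\tau$, then $\mfA/\ideal_{x_0,m}$ is not strictly wild, and its bricks are the zigzag modules.
\end{thm}
\begin{proof}
Let $L=\mfA/\ideal_{x_0,m}$, graded as in Theorem~\ref{thm:DKL}. Its part of positive degree is generated as an ideal by the root vectors of the $\alpha_i$ with $0<s_i<m$. These lie in the radical and have non-zero weight for $\mf{h}_0$, so they lie in $\lien$. Hence $\bar L=\lieg_{\bar0}$, and $R(L)$ consists of the restrictions to $\mf{h}_0$ of the real roots $\alpha$ with $0<\deg\alpha<m$.

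Call two distinct real roots of positive degree a \emph{wild pair} if their sum is not in $\ZZ\delta$, and call the larger of their degrees the degree of the pair. Then $L$ fails to be narrow exactly when there is a wild pair of degree less than $m$. By Theorem~\ref{thm:dichotomy}, it suffices to show that the least degree of a wild pair is $\tau$. Note that the least positive degree of a real root is $\sigma_1$.

In type $A_1^{(1)}$ the real roots form the two families $\alpha_0+\ZZ\delta$ and $\alpha_1+\ZZ\delta$. Two distinct roots of positive degree form a wild pair exactly when they lie in the same family. As $\deg\delta=\nu_0$, the least degree is $\sigma_1+\nu_0$.

In type $A_2^{(2)}$ the real roots are $\pm\alpha_0+k\delta$ and $\pm\alpha_1+2k\delta$ with $k\in\ZZ$. For $(s_0,s_1)=(1,0)$ their degrees are $\pm1+2k$ and $4k$. The only real roots of degree $1$ or $2$ are $\alpha_0$ and $\delta-\alpha_0$, whose sum is $\delta$. The pair $\alpha_0,\alpha_0+\delta$ is wild and has degree $3$.

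Now exclude these two cases. Then $\alpha_i+\alpha_j\notin\ZZ\delta$ for all $i\neq j$. Suppose that $s_i=\sigma_1$ and $s_j=0$ for adjacent nodes $i,j$. Then $\alpha_i$ and $\alpha_i+\alpha_j$ are real roots of degree $\sigma_1$. Their sum $2\alpha_i+\alpha_j$ lies in $\ZZ\delta$ only in the excluded case of type $A_2^{(2)}$. So the least degree is $\sigma_1$.

In the remaining case, choose $i\neq j$ with $s_i=\sigma_1$ and $s_j=\sigma_2$. Then $\alpha_i,\alpha_j$ is a wild pair of degree $\sigma_2$. If a real root has positive degree less than $\sigma_2$, then $i$ is the only node of its support with a non-zero label. All neighbours of $i$ have non-zero labels and the support is connected, so the root is $\alpha_i$. Hence no wild pair has degree less than $\sigma_2$.
\end{proof}

\begin{exam}
At a point with trivial stabiliser the Kac coordinates are $(1,0,\ldots,0)$ and $r=1$. So $\lieg\otimes\CC[z]/(z^m)$ is strictly wild exactly for $m\geq2$ if $\lieg\neq\sltwo$, and exactly for $m\geq3$ if $\lieg=\sltwo$. The order $3$ in Theorem~\ref{thm:alia}(a) is therefore best possible. The Lie algebra $\sltwo\otimes\CC[z]/(z^2)$ is narrow of type (IV).
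\end{exam}

\begin{exam}
In \cite[Example 3.4]{DKL} the group $\ZZ/5\ZZ$ acts on $\sltwo\otimes\CC[z]$, and the Kac coordinates at the origin are $2$ and $3$. Hence $\tau=7$. The quotient $\mfA/\ideal_{0,m}$ is wild from $m=3$ onwards, but it is strictly wild only from $m=8$ onwards. It has type (I) for $m=3$, and the brick found in \cite[Example 7.1]{DKL} is $Z(0,+)$. For $4\leq m\leq7$ it has type (II), and for each $\lambda$ and $q$ there are exactly $2^q$ bricks with weights $\lambda,\lambda+\alpha,\ldots,\lambda+q\alpha$.
\end{exam}

\section{Further Directions}\label{sec:directions}
By Corollary~\ref{cor:end}, passing to bricks or to a single block does not make the classification problem for $\mfA$ easier when $\lieg$ is not nilpotent. Two more restricted problems are left open by our results.

\subsection{Small Bricks}
The modules used in Proposition~\ref{prop:halfspace} can be long, and we have made no attempt to minimise them. What is the least length of a brick over $\mfA/\ideal_{x_0,m}$ with a repeated composition factor? For simple $\lieg$ one may hope for an answer in terms of Kac coordinates.

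\subsection{Uniserial Modules}
The functor of Lemma~\ref{lem:criterion} need not send simple objects to simple modules, so it gives no control over uniserial modules. The problem of describing these, posed in \cite[Section 7.2]{DKL}, is not settled here. For a narrow Lie algebra, the uniserial bricks are the zigzag modules with constant sign. It would be interesting to know whether the uniserial bricks can still be listed beyond the threshold $\tau$.

\begin{thebibliography}{99}

\bibitem{AL} J.~Auger and M.~Lau, \emph{Extensions of modules for twisted current algebras}, arXiv:1704.03984.

\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.

\bibitem{Bre} S.~Brenner, \emph{Decomposition properties of some small diagrams of modules}, Symposia Math. \textbf{13} (1974), 127--141.

\bibitem{BR} M.~C.~R.~Butler and C.~M.~Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.

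\bibitem{CG} V.~Chari and J.~Greenstein, \emph{Current algebras, highest weight categories and quivers}, Adv. Math. \textbf{216} (2007), 811--840.

\bibitem{CP} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem{Dro} Yu.~A.~Drozd, \emph{Representations of commutative algebras}, Funct. Anal. Appl. \textbf{6} (1972), 286--288.

\bibitem{DKL} D.~Duffield, V.~Knibbeler and S.~Lombardo, \emph{Wild local structures of automorphic Lie algebras}, arXiv:2010.14264.

\bibitem{GP68} I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem{GP69} I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space}, Funct. Anal. Appl. \textbf{3} (1969), 325--326.

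\bibitem{HK} R.~S.~Huerfano and M.~Khovanov, \emph{A category for the adjoint representation}, arXiv:math/0002060.

\bibitem{Hum} J.~E.~Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mc{O}$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{LM} S.~Lombardo and A.~V.~Mikhailov, \emph{Reduction groups and automorphic Lie algebras}, Comm. Math. Phys. \textbf{258} (2005), 179--202.

\bibitem{Mak} E.~A.~Makedonski\u{\i}, \emph{On wild and tame finite-dimensional Lie algebras}, Funct. Anal. Appl. \textbf{47} (2013), 271--283. Preprint version: \emph{On wild Lie algebras}, arXiv:1202.1401.

\bibitem{NS} E.~Neher and A.~Savage, \emph{Extensions and block decompositions for finite-dimensional representations of equivariant map algebras}, Transform. Groups \textbf{20} (2015), 183--228.

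\bibitem{NSS} E.~Neher, A.~Savage and P.~Senesi, \emph{Irreducible finite-dimensional representations of equivariant map algebras}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2619--2646.

\bibitem{Pike} J.~Pike, \emph{Quivers and three-dimensional Lie algebras}, arXiv:1409.6376.

\bibitem{Rin} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem{Sav} A.~Savage, \emph{Quivers and the Euclidean group}, arXiv:0712.1597.

\bibitem{Sho} N.~Shomron, \emph{Blocks of Lie superalgebras of type $W(n)$}, arXiv:math/0009103.

\bibitem{Spe} L.~Speyer, \emph{Wild blocks of type $A$ Hecke algebras are strictly wild}, arXiv:2408.16477.

\end{thebibliography}
\end{document}
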